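\documentclass{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\tp}{\mathsf{T}}
\newcommand*{\one}{\mathbf{1}}

\begin{document}
\title{Periodicity of difference equations arising from cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mizuno proved that the T-datum of a periodic T/Y-system has the simultaneous positivity.
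We prove the converse for all Cartan-like T-data.
More generally, a T-datum $(A_+,A_-,D)$ with diagonal $N_0$ is of finite type if and only if neither $\det A_+(z)$ nor $\det A_-(z)$ has a positive real zero.
The proof rests on the Laurent positivity and uses no classification.
For arbitrary T-data we show that the converse is false, and that in the presence of a reddening sequence the periodicity is equivalent to the existence of a positive constant solution.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
One of the first applications of the cluster algebras of Fomin and Zelevinsky~\cite{FZ1} was a proof~\cite{FZY} of Zamolodchikov's conjecture~\cite{Zam} that the Y-system of a Dynkin diagram is periodic.
A \emph{Y-system}, together with a companion \emph{T-system}, can be attached to any sequence of mutations that returns an exchange matrix to itself~\cite{Nak}.
Most of these discrete dynamical systems are not periodic.
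The periodicity has been established for several families, including those attached to:
\begin{itemize}
\item Cartan matrices of finite type, and pairs of them~\cite{FZY,FZ4,Keller},
\item quantum affine algebras with a level restriction~\cite{IIKKN},
\item continued fractions (the sine-Gordon systems)~\cite{NS},
\item commuting Cartan matrices of finite type~\cite{GP,Chin}.
\end{itemize}
Each proof uses something special to its family, such as a root system, a cluster category, a polygon, or a classification followed by a case-by-case check.

Mizuno~\cite{M} encoded general T-systems by triples of matrices, called T-data, and proved that the periodicity forces a linear inequality, the simultaneous positivity.
The opposite implication was known only inside special families.
For bipartite recurrent exchange matrices it is due to Galashin and Pylyavskyy~\cite{GP} and Chin~\cite{Chin}; see also \cite[Example 5.6]{M}, and \cite{M2} for a classification in size two.
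In this paper, we prove it for every Cartan-like T-datum, and we determine the periodic systems in a larger class by a condition on two polynomials.

\medskip\noindent\textbf{Main result.}
Write $[1,r]=\{1,\dots,r\}$.
Consider $r\times r$ matrices $N_\varepsilon=(\sum_{p\ge0}n^\varepsilon_{ab;p}z^p)_{a,b}$ over $\ZZ[z]$, for $\varepsilon\in\{0,+,-\}$, such that
\begin{enumerate}[label=(N\arabic*),leftmargin=2cm]
\item $n^0_{ab;p}=\delta_{ab}\delta_{p0}+\delta_{a\sigma(b)}\delta_{pp_a}$ for a permutation $\sigma$ and positive integers $p_a$,
\item all $n^\pm_{ab;p}$ are non-negative,
\item $n^\pm_{ab;p}\ne0$ only if $0<p<p_a$,
\item $n^+_{ab;p}$ and $n^-_{ab;p}$ are never both non-zero.
\end{enumerate}
Put $A_\pm=N_0-N_\pm$ and $\mathring A_\pm=A_\pm(1)$.
Inequalities between vectors or matrices are understood entrywise.

\begin{definition}[\cite{M}]
Let $D$ be a diagonal matrix with positive integer diagonal entries such that $DN_0=N_0D$ and $D^{-1}N_\pm D$ have entries in $\ZZ[z]$.
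The triple $\alpha=(A_+,A_-,D)$ is a \emph{T-datum} if
\begin{equation}\label{eq:symp}
A_+(z)DA_-(z^{-1})^\tp=A_-(z)DA_+(z^{-1})^\tp .
\end{equation}
Its \emph{T-system} consists of the following relations for $a\in[1,r]$ and $u\in\ZZ$:
\begin{equation}\label{eq:T}
T_a(u)\,T_{\sigma(a)}(u+p_{\sigma(a)})=\prod_{b,p}T_b(u+p)^{n^+_{ba;p}}+\prod_{b,p}T_b(u+p)^{n^-_{ba;p}} .
\end{equation}
\begin{enumerate}
\item $\alpha$ is of \emph{finite type} if the solution of \eqref{eq:T} with indeterminate initial values is periodic in $u$.
\item $\alpha$ is \emph{Cartan-like} if $\sigma=\id$ and $n^\pm_{ab;p}=n^\pm_{ab;p_a-p}$ for all $a,b,p$.
\item $\alpha$ has the \emph{simultaneous positivity} if some vector $v>0$ satisfies $\mathring A_+^\tp v>0$ and $\mathring A_-^\tp v>0$.
\end{enumerate}
\end{definition}

Finite type is also equivalent to the periodicity of the Y-system in the universal semifield~\cite[Theorem 5.4]{M}.
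The Cartan-like T-data include all the families in \cite[Section 4]{M}, and they are the subject of the modularity conjecture in that paper.
Mizuno's theorem \cite[Theorem 1.4]{M} is the implication (1)$\Rightarrow$(2) in the following statement.

\begin{theorem}\label{thm:cartan}
For a Cartan-like T-datum $\alpha$, the following conditions are equivalent:
\begin{enumerate}
\item $\alpha$ is of finite type.
\item $\alpha$ has the simultaneous positivity.
\item All leading principal minors of $\mathring A_+$ and of $\mathring A_-$ are positive.
\end{enumerate}
\end{theorem}

Thus the periodicity depends only on the two integer matrices $\mathring A_\pm$, through the same test that recognizes Cartan matrices of finite type.
In Section~\ref{sec:known} we deduce the periodicity statements of \cite{FZY,Keller,IIKKN,GP,Chin} in a few lines.
Those papers also express the period through Coxeter numbers, which our argument does not do.
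Instead, Corollary~\ref{cor:period} computes the minimal period from the zeros of one polynomial.

\medskip\noindent\textbf{T-data with diagonal $N_0$.}
Theorem~\ref{thm:cartan} follows from a criterion that assumes no symmetry of the coefficients.
Every T-datum has an associated exchange matrix $B$ (Theorem~\ref{thm:M}).
We call $B$ \emph{proper} if the exponent vectors of the Laurent monomials that occur in its cluster variables do not all lie in one closed linear half-space.
This is a variant of the filling condition of Ishibashi~\cite{I2}, and it holds whenever $B$ has a reddening sequence (Lemma~\ref{lem:red}).

\begin{theorem}\label{thm:diag}
For a T-datum $\alpha$ with diagonal $N_0$, the following conditions are equivalent:
\begin{enumerate}
\item $\alpha$ is of finite type.
\item Neither $\det A_+(z)$ nor $\det A_-(z)$ has a positive real zero.
\item For each real $z>0$, some vector $v>0$ satisfies $A_+(z)^\tp v>0$ and $A_-(z)^\tp v>0$.
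\item $\alpha$ has the simultaneous positivity, and at least one of $\det A_\pm(z)$ has no zero in at least one of the intervals $(0,1)$ and $(1,\infty)$.
\item $\alpha$ has the simultaneous positivity, and $B$ is proper.
\end{enumerate}
\end{theorem}

The T-data with diagonal $N_0$ and $D$ the identity are exactly the systems whose classification problem is studied in~\cite{M2}.
Condition (2) decides the periodicity of each of them, in any size, without iterating the recurrence.

\medskip\noindent\textbf{Constant solutions.}
When $N_0$ is not diagonal, the simultaneous positivity does not imply finite type (Example~\ref{ex:nondiag}).
It has to be replaced by a nonlinear condition.
A \emph{positive constant solution} is a solution of \eqref{eq:T} in positive real numbers that does not depend on $u$.

\begin{theorem}\label{thm:fixed}
Let $\alpha$ be any T-datum whose exchange matrix is proper, for instance one that has a reddening sequence.
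Then $\alpha$ is of finite type if and only if its T-system has a positive constant solution.
\end{theorem}

The ``only if'' part is essentially Ishibashi's fixed point theorem~\cite{I2}, and the new assertion is the ``if'' part.
The latter was known for bipartite recurrent quivers~\cite{GP}, and for cluster modular groups whose action is properly discontinuous~\cite{I1}.
It fails without the properness (Example~\ref{ex:improper}).

\medskip\noindent\textbf{Method of proof.}
By the Laurent positivity, the logarithm of a cluster variable is a convex function of the logarithms of the initial variables; this convexity is also the basis of~\cite{I2}.
We add the observation that squaring the initial values at most squares the value of a cluster variable, because the coefficients are positive \emph{integers}.
Squaring a constant solution in several adjacent clusters produces an open set of solutions that are bounded above.
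The linear conditions in Theorem~\ref{thm:diag} then bound these solutions below.
Finally, a map whose forward and backward iterates are all convex, and which has an open set of bounded orbits, turns out to have finite order in our setting.

One case is not settled here.
We do not know whether the simultaneous positivity alone implies finite type when $N_0$ is diagonal but $\alpha$ is not Cartan-like.
By Theorem~\ref{thm:diag}, a counterexample would have no reddening sequence, and each of $\det A_\pm(z)$ would be positive at $z=1$ and have positive zeros on both sides of $1$.

\section{T-systems in cluster algebras}
\subsection{Preliminaries on cluster algebras}
We use skew-symmetrizable cluster algebras without coefficients, with the terminology of~\cite{FZ4}.
Fix a T-datum $\alpha$, and put
\[
I=\{(a,p)\mid a\in[1,r],\ 0\le p<p_a\},\qquad n=|I|.
\]
Let $x=(x_{a,p})_{(a,p)\in I}$ be indeterminates.
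Let $(T_a(u))$ be the solution of \eqref{eq:T} with $T_a(p)=x_{a,p}$ for $(a,p)\in I$, and put $x(u)=(T_a(u+p))_{(a,p)\in I}$.
Our proofs depend on the following two theorems.

\begin{theorem}[{\cite[Section 3.3 and Theorem 3.19]{M}}]\label{thm:M}
There is a skew-symmetrizable $I\times I$ integer matrix $B$ such that, for every $u\in\ZZ$, the pair $(B,x(u))$ is a seed of $\mathcal A(B,x)$ up to relabeling.
The exchange relation of this seed at the index $(a,0)$ is \eqref{eq:T}.
\end{theorem}

\begin{theorem}[Laurent positivity \cite{FZ1,LS,GHKK}]\label{thm:pos}
Every cluster variable is a Laurent polynomial with non-negative integer coefficients in the variables of any given cluster.
\end{theorem}

By definition, $B$ is proper if, for each non-zero $\eta\in\RR^I$, some cluster variable contains a monomial $x^m$ with $\langle m,\eta\rangle>0$.
A \emph{reddening sequence} is a sequence of mutations, starting at $B$, whose $C$-matrix has no positive entry.

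\begin{lemma}\label{lem:red}
If $B$ has a reddening sequence, then $B$ is proper.
\end{lemma}
\begin{proof}
Let $C\le0$ and $G$ be the $C$-matrix and the $G$-matrix of the sequence.
We use two standard facts.
First, a cluster variable with $g$-vector $g$ contains the monomial $x^g$, by the separation formula and the fact that $F$-polynomials have non-negative coefficients and constant term $1$ \cite{FZ4,GHKK}.
Second, $G^{-1}$ is the conjugate of $C^\tp$ by a positive diagonal matrix \cite{NZ,GHKK}, so that $G^{-1}\le0$.

Suppose that $\langle m,\eta\rangle\le0$ for all monomials $x^m$ in all cluster variables.
The initial variables give $\eta\le0$, and the final ones give $G^\tp\eta\le0$.
Then $\eta=(G^{-1})^\tp G^\tp\eta\ge0$, and hence $\eta=0$.
\end{proof}

\subsection{Logarithmic coordinates}
A solution of \eqref{eq:T} in positive real numbers is determined by the vector $\xi=(\log T_a(p))_{(a,p)\in I}$, which can be any point of $\RR^I$.
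Let $\Phi\colon\RR^I\to\RR^I$ be the time evolution, so that
\[
\Phi^u(\xi)=(\log T_a(u+p))_{(a,p)\in I}\qquad(u\in\ZZ).
\]
Then $\alpha$ is of finite type if and only if $\Phi$ has finite order, and the fixed points of $\Phi$ are the positive constant solutions.

Put $\ell_a^\pm(\xi)=\sum_{b,p}n^\pm_{ba;p}\xi_{b,p}$.
Let $\mu_a\colon\RR^I\to\RR^I$ be the map that replaces the coordinate $\xi_{a,0}$ by
\[
-\xi_{a,0}+\log\bigl(e^{\ell_a^+(\xi)}+e^{\ell_a^-(\xi)}\bigr)
\]
and keeps the other coordinates.
By (N3), the forms $\ell_a^\pm$ involve none of the coordinates $\xi_{b,0}$.
Hence the $\mu_a$ are commuting involutions with Jacobian determinant $-1$, and $\Phi$ is their product followed by a permutation of the coordinates.
In particular, $\Phi$ is a diffeomorphism with $\det d\Phi_\xi=\pm1$.

Let $\mathcal L$ be the set of the functions $\xi\mapsto\log X(e^\xi)$ on $\RR^I$, where $X$ runs over the cluster variables of $\mathcal A(B,x)$.

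\begin{lemma}\label{lem:convex}
Let $f\in\mathcal L$.
\begin{enumerate}
\item We have $f\circ\Phi^u\in\mathcal L$ for all $u\in\ZZ$. In particular, the coordinates of $\Phi^u$ belong to $\mathcal L$.
\item Each of $f,\ f\circ\mu_1,\dots,f\circ\mu_r$ has the form
\begin{equation}\label{eq:lse}
g(\xi)=\log\sum_{j=1}^k e^{\langle m_j,\xi\rangle}
\end{equation}
with vectors $m_1,\dots,m_k\in\ZZ^I$ that need not be distinct.
\item A function \eqref{eq:lse} is convex and satisfies $g(2\xi)\le2g(\xi)$. If it is affine, then its gradient lies in $\ZZ^I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The seeds $(B,x)$ and $(B,x(u))$ have the same exchange matrix.
So the substitution $x\mapsto x(u)$ sends cluster variables to cluster variables, which gives (1).
Assertion (2) is Theorem~\ref{thm:pos} for the cluster $x$ and for its mutation at $(a,0)$; a monomial is repeated as many times as its coefficient.
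For (3), the Hessian of $g$ at $\xi$ is the covariance matrix of the vectors $m_j$ with respect to the probability weights proportional to $e^{\langle m_j,\xi\rangle}$.
It is positive semidefinite, and it vanishes only if all $m_j$ coincide.
The inequality is $\sum y_j^2\le(\sum y_j)^2$ for positive numbers $y_j$.
\end{proof}

We also need the \emph{tropical T-system}
\begin{equation}\label{eq:trop}
t_a(u)+t_{\sigma(a)}(u+p_{\sigma(a)})=\max_\pm\sum_{b,p}n^\pm_{ba;p}t_b(u+p).
\end{equation}
Its unique real solution with initial values $\eta\in\RR^I$ is
\begin{equation}\label{eq:tropsol}
t_a(u)=\lim_{\lambda\to\infty}\lambda^{-1}\log T_a(u)\big|_{x=e^{\lambda\eta}}=\max\{\langle m,\eta\rangle\mid x^m\text{ occurs in }T_a(u)\}.
\end{equation}
So every real solution of \eqref{eq:trop} is periodic when $\alpha$ is of finite type.

\section{Constant solutions and periodicity}
In this section $\alpha$ is an arbitrary T-datum. We write $E$ for an identity matrix.

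\subsection{Bounded solutions}
The first lemma says that an iterate of $\Phi$ is rigid as soon as its differential at one point is close to $E$.

\begin{lemma}\label{lem:rigid}
Let $N\in\ZZ$, $\xi_0\in\RR^I$, and $J=d(\Phi^N)_{\xi_0}$.
Suppose that all entries of $J-E$ and $J^{-1}-E$ have absolute value less than $1/n$.
Then $\Phi^N$ is a translation.
\end{lemma}
\begin{proof}
Put $\eta_0=\Phi^N(\xi_0)$.
The coordinates of both $\Phi^N$ and $\Phi^{-N}$ are convex, so they lie above their tangent planes:
\[
\rho(\xi):=\Phi^N(\xi)-\eta_0-J(\xi-\xi_0)\ge0,\qquad
\Phi^{-N}(\eta)-\xi_0-J^{-1}(\eta-\eta_0)\ge0 .
\]
For $\eta=\Phi^N(\xi)$, the second inequality reads $J^{-1}\rho(\xi)\le0$.
All column sums of $J^{-1}$ are positive.
Adding up the coordinates of $J^{-1}\rho(\xi)$ and using $\rho(\xi)\ge0$, we obtain $\rho(\xi)=0$.
Thus $\Phi^N$ is affine, and $J$ is an integer matrix by Lemma~\ref{lem:convex}.
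The assumption on $J-E$ now gives $J=E$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Suppose that the forward orbit $\{\Phi^u(\xi)\mid u\ge0\}$ is bounded for every $\xi$ in some non-empty open set.
Then $\alpha$ is of finite type.
\end{proposition}
\begin{proof}
Let $(e_i)_{i\in I}$ be the standard basis.
Choose $\xi_0$ and $\epsilon>0$ such that $\xi_0$ and all $\xi_0\pm\epsilon e_i$ lie in the open set.
If $f$ is a coordinate of $\Phi^u$, the convexity gives
\[
\pm\epsilon\,\partial_if(\xi_0)\le f(\xi_0\pm\epsilon e_i)-f(\xi_0).
\]
Hence the matrices $J_u=d(\Phi^u)_{\xi_0}$, $u\ge0$, are bounded.
Their determinants are $\pm1$, so a subsequence converges to an invertible matrix.
We can therefore find $u<u'$ such that $J_{u'}J_u^{-1}$ and its inverse are as close to $E$ as we wish.
This matrix is the differential of $\Phi^{u'-u}$ at $\Phi^u(\xi_0)$.
By Lemma~\ref{lem:rigid}, $\Phi^{u'-u}$ is a translation.
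It is the identity because $\xi_0$ has a bounded forward orbit.
\end{proof}

\subsection{Squaring a constant solution}
For a fixed point $\xi^*$ of $\Phi$, we put
\begin{equation}\label{eq:q}
q_a^\pm=\frac{e^{\ell_a^\pm(\xi^*)}}{e^{\ell_a^+(\xi^*)}+e^{\ell_a^-(\xi^*)}} .
\end{equation}
These numbers are positive, and $q_a^++q_a^-=1$.

\begin{proposition}\label{prop:open}
Suppose that $\Phi$ has a fixed point $\xi^*$. Then the set
\[
K=\Bigl\{\xi\in\RR^I\Bigm|\sup_{u\ge0}f(\Phi^u(\xi))<\infty\text{ for every }f\in\mathcal L\Bigr\}
\]
has non-empty interior.
\end{proposition}
\begin{proof}
The set $K$ contains $\xi^*$, satisfies $\Phi^{-1}(K)=K$, and is convex by Lemma~\ref{lem:convex}.
Let $V$ be the linear span of the differences of points of $K$.
By the convexity of $K$, it suffices to prove that $V=\RR^I$.

We first show that $e_{a,0}\in V$ for each $a$.
Put $\xi^{(a)}=\mu_a(2\mu_a(\xi^*))$.
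Let $f\in\mathcal L$ and $g=f\circ\Phi^u$.
Lemma~\ref{lem:convex}, applied to $g$ and to $g\circ\mu_a$, gives
\[
g(2\xi^*)\le2g(\xi^*),\qquad
g(\xi^{(a)})=(g\circ\mu_a)(2\mu_a(\xi^*))\le2(g\circ\mu_a)(\mu_a(\xi^*))=2g(\xi^*).
\]
Since $g(\xi^*)=f(\xi^*)$ does not depend on $u$, both $2\xi^*$ and $\xi^{(a)}$ lie in $K$.
From the definition of $\mu_a$ we compute
\[
\xi^{(a)}-2\xi^*=\log\bigl((q_a^+)^2+(q_a^-)^2\bigr)\,e_{a,0}.
\]
The logarithm is strictly negative, so $e_{a,0}\in V$.

Next, let $M=d(\Phi^{-1})_{\xi^*}$.
For $\xi\in K$, the curve $s\mapsto\Phi^{-1}(\xi^*+s(\xi-\xi^*))$, $0\le s\le1$, starts at $\xi^*$ and stays in $K$.
Its initial velocity $M(\xi-\xi^*)$ lies in $V$, and hence $MV\subseteq V$.
We have $\Phi^{-1}(\xi)_{b,p}=\xi_{b,p-1}$ for $1\le p<p_b$.
So if $p+1<p_a$, then $Me_{a,p}-e_{a,p+1}$ is a linear combination of $e_{1,0},\dots,e_{r,0}$.
By induction on $p$, every $e_{a,p}$ lies in $V$.
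\end{proof}

\subsection{Consequences}
\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Since $B$ is proper and the unit sphere is compact, there are $f_1,\dots,f_k\in\mathcal L$ and $c>0$ such that
\begin{equation}\label{eq:coercive}
\max_jf_j(\xi)\ge c|\xi|\qquad(\xi\in\RR^I).
\end{equation}
Here we used that a function \eqref{eq:lse} dominates each of the forms $\langle m_j,\xi\rangle$.
Suppose that $\Phi$ has a fixed point.
By \eqref{eq:coercive}, every point of $K$ has a bounded forward orbit.
Propositions~\ref{prop:open} and~\ref{prop:bounded} show that $\alpha$ is of finite type.

For the converse we follow~\cite{I2}.
If $\Phi^\Omega=\id$ with $\Omega>0$, the function $\sum_{u=0}^{\Omega-1}\sum_j\exp(f_j\circ\Phi^u)$ is invariant under $\Phi$.
It is a finite sum of exponentials of linear forms.
By \eqref{eq:coercive}, these forms span the dual space and the function tends to infinity with $|\xi|$.
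So the function is strictly convex and has a unique minimizer, which is fixed by $\Phi$.
\end{proof}

The linearization at a constant solution has been studied for particular families in \cite{M3,SL}.
In general it determines the period.

\begin{corollary}\label{cor:period}
Suppose that $\alpha$ is of finite type and that $\Phi$ has a fixed point $\xi^*$.
Put $Q_\pm=\diag(q_a^\pm)$.
Then all complex zeros of
\[
\det\bigl(A_+(z)Q_++A_-(z)Q_-\bigr)
\]
are roots of unity, and the minimal period of the T-system is the least common multiple of their orders.
\end{corollary}
\begin{proof}
Let $J=d\Phi_{\xi^*}$.
By Lemma~\ref{lem:rigid}, $\Phi^N=\id$ if and only if $J^N=E$.
So $J$ is diagonalizable, and its order is the minimal period.
An eigenvector of $J$ with eigenvalue $z$ has the form $(z^pt_a)_{(a,p)\in I}$ with $t\ne0$.
The remaining condition on it is the linearization of \eqref{eq:T}, which reads $(Q_+A_+(z)^\tp+Q_-A_-(z)^\tp)t=0$.
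Thus the eigenvalues of $J$ are the zeros of the determinant.
\end{proof}

\section{Simultaneous positivity and periodicity}
Throughout this section $N_0$ is diagonal, that is, $N_0=\diag(1+z^{p_a})$.
For real $z\ge0$, the off-diagonal entries of $A_\pm(z)$ are then non-positive.
We write $\one=(1,\dots,1)^\tp$, and $\|t\|_v=\max_a|t_a|/v_a$ for a vector $v>0$.

\subsection{M-matrices}
\begin{lemma}[{\cite[Theorem 4.3]{FP}}]\label{lem:FP}
For a real square matrix $A$ with non-positive off-diagonal entries, the following conditions are equivalent:
\begin{enumerate}
\item $Aw>0$ for some $w>0$.
\item $A$ is invertible and $A^{-1}\ge0$.
\item All leading principal minors of $A$ are positive.
\end{enumerate}
\end{lemma}

We call such a matrix an \emph{M-matrix}.
Its transpose is again an M-matrix.
Condition (1) is open, and condition (2) is closed among invertible matrices.
This gives the following principle, valid for either sign.

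\begin{lemma}\label{lem:cont}
If $\det A_\pm(z)$ has no zero in an interval of $[0,\infty)$ and $A_\pm(z)$ is an M-matrix at one point of the interval, then it is an M-matrix at every point of the interval. \qed
\end{lemma}

The relation \eqref{eq:symp} turns separate positivity into simultaneous positivity.

\begin{lemma}\label{lem:simul}
Let $z>0$.
If the matrices $A_\pm(z)$ and $A_\pm(z^{-1})$ are all M-matrices, then some $v>0$ satisfies $A_+(z)^\tp v>0$ and $A_-(z)^\tp v>0$.
\end{lemma}
\begin{proof}
By \eqref{eq:symp}, the matrix $S=A_+(z^{-1})DA_-(z)^\tp$ also equals $A_-(z^{-1})DA_+(z)^\tp$.
For $v=S^{-1}\one$ we get $A_\pm(z)^\tp v=D^{-1}A_\mp(z^{-1})^{-1}\one>0$.
Multiplying by the inverse of $A_+(z)^\tp$ gives $v>0$.
\end{proof}

The next lemma extends the passage from subadditive labelings to fixed points in~\cite{GP}.

\begin{lemma}\label{lem:const}
If $\alpha$ has the simultaneous positivity, then its T-system has a unique positive constant solution.
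\end{lemma}
\begin{proof}
The logarithms of such solutions are the fixed points of the map $F\colon\RR^r\to\RR^r$ given by
\[
F(t)_a=\tfrac12\log\bigl(\exp(N_+(1)^\tp t)_a+\exp(N_-(1)^\tp t)_a\bigr).
\]
By assumption, $N_\pm(1)^\tp v\le2\kappa v$ for some $v>0$ and $\kappa<1$.
Then
\[
|F(t)_a-F(t')_a|\le\tfrac12\max_\pm\bigl|(N_\pm(1)^\tp(t-t'))_a\bigr|\le\kappa v_a\|t-t'\|_v .
\]
So $F$ is a contraction.
\end{proof}

\subsection{Lower bounds for solutions}
\begin{proposition}\label{prop:lower}
Suppose that $A_+(z)$ is an M-matrix for every $z\ge1$.
If a positive solution of \eqref{eq:T} is bounded above for $u\ge0$, then it is also bounded away from zero for $u\ge0$.
\end{proposition}
\begin{proof}
Write $A_+(z)=(\sum_pA_{ab;p}z^p)_{a,b}$.
Choose $R$ such that $s_a(u):=R-\log T_a(u)\ge0$ for all $a$ and all $u\ge0$.
We must show that $s$ is bounded.
Discarding the second monomial in \eqref{eq:T} gives $\sum_{b,p}A_{ba;p}\log T_b(u+p)>0$.
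Hence there is $C\ge0$ with
\begin{equation}\label{eq:sub}
\sum_{b,p}A_{ba;p}\,s_b(u+p)\le C\qquad(a\in[1,r],\ u\ge0).
\end{equation}
In particular, $s_a(u+p_a)\le C+\sum_{b,p}n^+_{ba;p}s_b(u+p)$.
By (N3), $s$ grows at most exponentially, and so
\[
z_0=\inf\{y\ge1\mid s_a(u)=O(y^u)\text{ for all }a\}
\]
is finite.
Take $w>0$ with $A_+(z_0)w>0$.
By continuity there are $\epsilon,c>0$ such that
\begin{equation}\label{eq:perturb}
\sum_{a,p}A_{ba;p}\,w_a\,z_0^p\,e^{\delta_p}\ge c\quad\text{for all $b$, whenever $|\delta_p|\le2\epsilon p$ for all $p$.}
\end{equation}

Put $z=\max(1,z_0e^{-\epsilon/2})$ and $P=\max_ap_a$.
Fix $k\ge P$, and consider the weight
\[
\omega(u)=z^{-u}e^{-\epsilon|u-k|}\qquad(u\ge0).
\]
Multiply \eqref{eq:sub} by $w_a\omega(u)$ and sum over $a$ and $u\ge0$.
The sums converge absolutely because $ze^\epsilon>z_0$.
The right-hand side is bounded independently of $k$.
On the left-hand side, the terms that contain $s_b(j)$ with $j<P$ are bounded independently of $k$, since $\omega\le1$.
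For $j\ge P$, the coefficient of $s_b(j)$ is
\[
\sum_{a,p}A_{ba;p}\,w_a\,\omega(j-p)\ge c\,\omega(j).
\]
This follows from \eqref{eq:perturb}, since $\omega(j-p)/\omega(j)=z_0^pe^{\delta_p}$ with $|\delta_p|\le2\epsilon p$.
As $s\ge0$, we may keep only the term $j=k$ among those with $j\ge P$.
We obtain $c\,z^{-k}s_b(k)\le C'$ with $C'$ independent of $k$.

Thus $s_b(u)=O(z^u)$, and hence $z\ge z_0$.
By the definition of $z$, this forces $z=z_0=1$.
Therefore $s$ is bounded.
\end{proof}

\subsection{Positivity of finite type T-data}
\begin{proposition}\label{prop:nec}
If $\alpha$ is of finite type, then conditions (3) and (5) of Theorem~\ref{thm:diag} hold.
\end{proposition}
\begin{proof}
Let $\Omega>0$ be a period.
Let $U$ be the set of $z>0$ for which some $v>0$ satisfies $A_\pm(z)^\tp v>0$ for both signs.
This set is open.

It contains $1$ by \cite[Theorem 1.4]{M}.
Here is a short proof, by an averaging argument of the kind used in~\cite{GP}.
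The solution with all initial values equal to $1$ consists of positive integers.
So $v_a=\sum_{u=0}^{\Omega-1}\log T_a(u)$ is non-negative.
The left-hand side of \eqref{eq:T} exceeds each monomial on the right.
Taking logarithms and summing over a period gives $\mathring A_\pm^\tp v>0$, and a small perturbation makes $v>0$.

For $z>0$ and $t\in\RR_{\ge0}^r$, put
\[
G_z(t)_a=(1+z^{p_a})^{-1}\max_\pm\,(N_\pm(z)^\tp t)_a .
\]
Then $z\in U$ if and only if $G_z(v)<v$ for some $v>0$.
In that case $t\mapsto G_z(t)+\one$ is a contraction of $\RR_{\ge0}^r$ for the norm $\|\cdot\|_v$, and we denote its fixed point by $t^{(z)}\ge\one$.

Suppose that $U\ne(0,\infty)$.
Then a sequence $z_k\in U$ converges to a positive number $z_0\notin U$, and $z_0\ne1$.
If the vectors $t^{(z_k)}$ had a limit point $t$, then $t=G_{z_0}(t)+\one$ would give $z_0\in U$.
So $|t^{(z_k)}|\to\infty$.
A limit point $t$ of $t^{(z_k)}/|t^{(z_k)}|$ is non-zero and satisfies $t=G_{z_0}(t)$.
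Then $t_a(u)=z_0^ut_a$ is a non-periodic solution of \eqref{eq:trop}, which is a contradiction.
This proves (3).

It remains to show that $B$ is proper.
Suppose that $\langle m,\eta\rangle\le0$ for all monomials $x^m$ in all cluster variables.
By \eqref{eq:tropsol}, the solution of \eqref{eq:trop} with initial values $\eta$ is periodic and non-positive.
Put $\bar t_a=\sum_{u=0}^{\Omega-1}t_a(u)$.
Summing \eqref{eq:trop} over a period gives $\mathring A_+^\tp\bar t\ge0$.
Since $\mathring A_+$ is an M-matrix, $\bar t\ge0$.
Hence the solution vanishes, and $\eta=0$.
\end{proof}

\subsection{Proofs of the criteria}
\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Proposition~\ref{prop:nec} gives (1)$\Rightarrow$(3) and (1)$\Rightarrow$(5).
Lemma~\ref{lem:const} and Theorem~\ref{thm:fixed} give (5)$\Rightarrow$(1).
Since M-matrices are invertible, (3) implies both (2) and (4).
If (2) holds, then $A_\pm(z)$ are M-matrices for all $z\ge0$, by Lemma~\ref{lem:cont} and $A_\pm(0)=E$.
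So (2)$\Rightarrow$(3) follows from Lemma~\ref{lem:simul}.

We now prove (4)$\Rightarrow$(1).
Interchanging $A_+$ and $A_-$ gives a T-datum with the same T-system.
We may also reverse the time.
Indeed, put $Z=\diag(z^{p_a})$ and $A'_\pm(z)=ZA_\pm(z^{-1})$, which amounts to replacing $n^\pm_{ab;p}$ by $n^\pm_{ab;p_a-p}$.
The relation \eqref{eq:symp} for $A'_\pm$ is the relation \eqref{eq:symp} at $z^{-1}$, conjugated by $Z$.
So $(A'_+,A'_-,D)$ is a T-datum with the same matrices $\mathring A_\pm$.
The substitution $T'_a(u)=T_a(p_a-u)$ identifies the two T-systems, and the non-zero zeros of the determinants are inverted.
We may therefore assume that $\det A_+(z)$ has no zero in $(1,\infty)$.

The simultaneous positivity says in particular that $A_+(1)$ is an M-matrix.
By Lemma~\ref{lem:cont}, so is $A_+(z)$ for every $z\ge1$.
By Lemma~\ref{lem:const}, $\Phi$ has a fixed point, and so the set $K$ in Proposition~\ref{prop:open} has non-empty interior.
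The solution defined by a point of $K$ is bounded above for $u\ge0$.
By Proposition~\ref{prop:lower}, every point of $K$ then has a bounded forward orbit in $\RR^I$.
Proposition~\ref{prop:bounded} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
The equivalence of (2) and (3) follows from Lemma~\ref{lem:FP} and from Lemma~\ref{lem:simul} with $z=1$.
The implication (1)$\Rightarrow$(2) is contained in Proposition~\ref{prop:nec}.

Assume (2), and choose $w>0$ with $\mathring A_+w>0$.
For $z>0$ and $0<p<p_a$, we have
\[
1+z^{p_a}-z^p-z^{p_a-p}=(1-z^p)(1-z^{p_a-p})\ge0 .
\]
Since $n^+_{ab;p}=n^+_{ab;p_a-p}$, it follows that
\[
(A_+(z)w)_a=(1+z^{p_a})w_a-\frac12\sum_{b,p}n^+_{ab;p}(z^p+z^{p_a-p})w_b\ge\frac{1+z^{p_a}}2(\mathring A_+w)_a>0 .
\]
So $A_+(z)$ is an M-matrix for all $z>0$, and condition (4) of Theorem~\ref{thm:diag} holds.
\end{proof}

The proof used the symmetry of the coefficients for $N_+$ only.
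Thus Theorem~\ref{thm:cartan} remains true when $N_0$ is diagonal and just one of $N_\pm$ has this symmetry.

\section{Examples of T-data}
\subsection{Periodic systems}\label{sec:known}
\begin{example}[Commuting Cartan matrices]
Let $C$ and $C'$ be commuting symmetrizable generalized Cartan matrices with a common right symmetrizer $D$, and allow diagonal entries smaller than $2$.
Suppose that $2E-C$ and $2E-C'$ have disjoint supports.
By \cite[Proposition 4.4]{M},
\[
A_+=(1+z^2)E-z(2E-C),\qquad A_-=(1+z^2)E-z(2E-C')
\]
define a Cartan-like T-datum, with $\mathring A_+=C$ and $\mathring A_-=C'$.
By Theorem~\ref{thm:cartan}, it is of finite type if and only if $CD$ and $C'D$ are positive definite.
This contains the periodicity for Dynkin diagrams~\cite{FZY}, for their tensor products~\cite{Keller}, and for all the pairs in \cite{GP,Chin}, with no need to list them.
\end{example}

\begin{example}[Quantum affine algebras]
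Let $C=(c_{ab})$ be an indecomposable Cartan matrix of finite type with left symmetrizer $\diag(c_a)$, and put $t_{ab}=c_a^{-1}\operatorname{lcm}(c_a,c_b)$.
The level restricted T-system for $C$ comes from a Cartan-like T-datum indexed by pairs $(a,m)$ \cite[Theorem 4.12]{M}.
For this T-datum, $\mathring A_+$ is a direct sum of Cartan matrices of type $A$.
The entry of $N_-(1)$ in row $(a,m)$ and column $(b,k)$ is
\[
t_{ab}^{-1}|c_{ab}|\max(0,\,t_{ba}-|jt_{ba}-k|)
\]
if $c_{ab}<0$ and $m=jt_{ab}$ with $j\in\ZZ$, and it is zero otherwise.

Choose $\beta>0$ with $C\beta>0$, and put $v_{a,m}=\beta_a$.
We have $\sum_{j\in\ZZ}\max(0,t-|jt-k|)=t$ for $t>0$, and $t_{ab}^{-1}t_{ba}c_{ab}=c_{ba}$.
Hence $(\mathring A_-^\tp v)_{b,k}\ge(C\beta)_b>0$.
So both $\mathring A_\pm$ are M-matrices, and Theorem~\ref{thm:cartan} gives the periodicity proved in~\cite{IIKKN}.
\end{example}

\subsection{Limits of the criteria}
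\begin{example}[Non-diagonal $N_0$]\label{ex:nondiag}
Let $D=E$ and
\[
A_+=\begin{bmatrix}1&-2z^2&z^4\\z&1&0\\0&z&1\end{bmatrix},\qquad
A_-=\begin{bmatrix}1-2z^3&0&z^4-2z\\z&1&0\\0&z&1\end{bmatrix}.
\]
Conditions (N1)--(N4) hold with $\sigma=(1\,2\,3)$ and $(p_1,p_2,p_3)=(4,1,1)$.
The matrix
\[
A_+(z)A_-(z^{-1})^\tp=\begin{bmatrix}2-2z^3-2z^{-3}&z^{-1}-2z^2&z^4-2z\\z-2z^{-2}&2&z^{-1}\\z^{-4}-2z^{-1}&z&2\end{bmatrix}
\]
is invariant under transposition combined with $z\mapsto z^{-1}$, which is \eqref{eq:symp}.
For $v=(1,2,2)^\tp$ we have $\mathring A_+^\tp v=(3,2,3)^\tp$ and $\mathring A_-^\tp v=(1,4,1)^\tp$.
So this is a T-datum with the simultaneous positivity.
Its T-system is
\begin{align*}
T_1(u)T_2(u+1)&=1+T_1(u+3)^2,\\
T_2(u)T_3(u+1)&=1+T_1(u+2)^2,\\
T_3(u)T_1(u+4)&=1+T_1(u+1)^2 .
\end{align*}
The first two relations give $T_3(u+2)=T_1(u)$.
The third then becomes $T_1(u)T_1(u+6)=1+T_1(u+3)^2$.
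With all initial values equal to $1$, the sequence $T_1(3k)$ is $1,1,2,5,13,\dots$ and keeps increasing.
So the T-datum is not of finite type.
It is obtained from the Kronecker quiver by performing each mutation three times in a row.
\end{example}

\begin{example}[A non-proper exchange matrix]\label{ex:improper}
The matrices $A_+=[1-3z^2+z^4]$, $A_-=[1-2z-2z^3+z^4]$ and $D=[1]$ form a Cartan-like T-datum, with T-system
\[
T(u)T(u+4)=T(u+2)^3+T(u+1)^2T(u+3)^2 .
\]
It has the positive constant solution $T=(\sqrt5-1)/2$.
It is not of finite type, since $\mathring A_+=[-1]$.
So the properness cannot be omitted from Theorem~\ref{thm:fixed}.
\end{example}

\end{document}
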